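\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\De}{\Delta}

\title{On the power law for higher-order degrees in the\\
age-dependent random connection model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the higher-order degrees in the clique complex of the
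age-dependent random connection model (ADRCM). Hirsch and Juh\'asz showed that
the number of $m'$-simplices containing a typical $m$-simplex has tail
$k^{m-(m+1)/\g+o(1)}$. We give a short, self-contained proof, which also replaces
the error factor $k^{o(1)}$ by constants. The idea is to view a simplex from its
youngest vertex. If the simplex has a large common neighborhood, then each of the
other $m$ vertices lies in one and the same small region, and the exponent can be
read off from the area of that region.
\end{abstract}

\noindent{\small\textbf{\textit{MSC Classification:}} 60D05, 60G55, 05C80}

\section{Introduction}
\label{sec:int}

Many real networks combine heavy-tailed degrees with strong clustering.
Preferential attachment accounts for the first feature \citep{ba}, and its spatial
versions account for both \citep{jm}. The \emph{age-dependent random connection
model (ADRCM)} of \citet{gglm} retains the two features while deciding each edge
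from the positions and birth times of its endpoints alone.

To describe interactions within groups, \citet{hj} studied the clique complex of
the ADRCM. Their first main result concerns the generalized degrees of \citet{br}.
It states that the number of $m'$-simplices containing a typical $m$-simplex obeys
a power law with tail index $(m+1)/\g-m$, where $\g$ is the age parameter of the
model. This result also supplies the moment condition in their central limit
theorem for Betti numbers, and it underlies their fit of the model to data. It is
the theorem that we reprove here; we do not revisit their limit theorems or their
thinned model.

The difficult half of the theorem is the upper bound. \citet{hj} place the oldest
vertex of the simplex at the origin and order the other vertices by age. They
estimate the common neighborhood of each consecutive pair, prove integral bounds
for these estimates, and then integrate out one vertex after another, carrying
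along a small auxiliary exponent. A second iteration shows that the simplex
intensity is finite, and a truncation argument reduces general $m'$ to $m'=m+1$.
\citet{bhjo} use the same chain of pairwise estimates for a related hypergraph
model. We are not aware of a proof that avoids it.

The contributions of this paper are the following.
\begin{enumerate}
\item We replace the pairwise estimates and both iterations by volumes of product
sets (Proposition~\ref{pr:palm} and Lemma~\ref{lem:vol}). This is the main
simplification.
\item We treat all $m'$ at once through one moment bound (Lemma~\ref{lem:mom}),
with no truncation and no exponential concentration inequality.
\item Since neither step loses a power of $k$, we obtain the tail up to constant
factors.
\end{enumerate}

Several ingredients come from earlier work. \citet{gglm} showed that the
out-degree of a vertex has a Poisson law that does not depend on its age. Counting
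cliques among the out-neighbors of their youngest vertex is a device used by
\citet{hj} for the $m'$-simplices, and by \citet{hlo} for expected clique counts.
Here, we apply it to the typical $m$-simplex itself. The triangle inequality
through a common neighbor also appears in the pairwise estimate of \citet{hj}. In a
spatial preferential attachment model, \citet{jpw} bound the number of common
neighbors of two vertices by the degree that one of them has reached when their
spheres of influence separate. Lemma~\ref{lem:vol} uses this principle in the
reverse direction and for all vertices simultaneously. Finally, our lower bound is
a streamlined form of the box construction of \citet{hj}.

The paper is structured as follows. Section~\ref{sec:mod} defines the model and
states the theorem. Section~\ref{sec:proof} contains the complete proof, and
Section~\ref{sec:conc} closes with two further questions.

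\section{Model and main result}
\label{sec:mod}

Fix $\beta>0$ and $\g\in(0,1)$. Let $\PP$ be a Poisson point process of intensity
one on $\T:=\R\times(0,1]$. We call the two coordinates of a point its
\emph{position} and its \emph{birth time}. For $u<w$, the points $(x,u)$ and
$(z,w)$ are adjacent, written $(z,w)\to(x,u)$, if and only if
\begin{equation}\label{eq:edge}
|x-z|\le\tfrac\beta2\,u^{-\g}w^{\g-1}.
\end{equation}
Equal birth times have probability zero and are ignored throughout. An
\emph{$m$-simplex} is a set of $m+1$ pairwise adjacent points. For a configuration
$\varphi\subseteq\T$, let $\mathcal T_m(\varphi)$ be the family of $m$-simplices
with vertices in $\varphi$. The \emph{higher-order degree} of
$\De\in\mathcal T_m(\varphi)$ is
\[
\deg_{m'}(\De,\varphi):=\#\{\sigma\in\mathcal T_{m'}(\varphi):\sigma\supseteq\De\}.
\]
Write $c(\De)$ for the position of the oldest vertex of $\De$. Following
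\citet{hj}, the degree of the typical $m$-simplex is defined through its tail
\begin{equation}\label{eq:def}
d_{m,m'}(k):=\frac1{\lambda_m}\,\E\Big[\sum_{\De\in\mathcal T_m(\PP)}
\one\{c(\De)\in[0,1]\}\,\one\{\deg_{m'}(\De,\PP)\ge k\}\Big],
\end{equation}
where the simplex intensity $\lambda_m$ is the value of the expectation at $k=0$.

\begin{theorem}[Power law for higher-order degrees]\label{thm:main}
Let $\beta>0$, $\g\in(0,1)$ and $m'>m\ge0$, and put $a:=(m+1)/\g-m$. Then, there
are constants $0<c_-\le c_+<\infty$ such that
\[
c_-k^{-a}\le d_{m,m'}(k)\le c_+k^{-a}\qquad\text{for all integers }k\ge1.
\]
In particular,
\[
\lim_{k\uparrow\infty}\frac{\log d_{m,m'}(k)}{\log k}=m-\frac{m+1}\g.
\]
\end{theorem}

The limit is Theorem~1 of \citet{hj}. It is stated there for $m'\ge m$, but the
degenerate case $m'=m$ has to be excluded, since then every degree equals $1$.

\section{Proof of Theorem~\ref{thm:main} -- power law for higher-order degrees}
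\label{sec:proof}

After some preparation, we prove the lower bound in Section~\ref{ss:low} and the
upper bound in Section~\ref{ss:up}. We write $|A|$ for the Lebesgue measure of a
set $A$, and $\PP(A)$ for the number of Poisson points in it. Apart from elementary
inequalities, our only tool is the Mecke formula \citep[Theorem~4.4]{lp}: for
$j\ge1$ and measurable $f\ge0$,
\[
\E\Big[\sum_{P_1,\dots,P_j\in\PP\text{ distinct}}f(P_1,\dots,P_j,\PP)\Big]
=\int_{\T^j}\E\big[f(p_1,\dots,p_j,\PP\cup\{p_1,\dots,p_j\})\big]\dd(p_1,\dots,p_j).
\]

We need three immediate consequences of~\eqref{eq:edge}. First, the out-region
$R(q):=\{p\in\T:q\to p\}$ has the same area for every $q=(z,w)$, namely
\begin{equation}\label{eq:out}
|R(q)|=\int_0^w\beta u^{-\g}w^{\g-1}\dd u=\frac\beta{1-\g}=:b.
\end{equation}
Second, if $p$ is born at time $v$, then its in-region $M(p):=\{q\in\T:q\to p\}$
satisfies, for every $t>0$,
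\begin{equation}\label{eq:in}
\big|\{(z,w)\in M(p):w\le t\}\big|\le\int_0^t\beta v^{-\g}w^{\g-1}\dd w
=\frac\beta\g\Big(\frac tv\Big)^\g.
\end{equation}
Third, since $w^{\g-1}\ge1$, for every $n\ge1$,
\begin{equation}\label{eq:near}
\text{a point born by time $n^{-1/\g}$ is adjacent to all points within spatial
distance $\beta n/2$.}
\end{equation}
In particular, any two points within spatial distance $\beta/2$ are adjacent.

Next, we move the \emph{youngest} vertex of the typical simplex to the origin. Let
$\cS$ be the set of all $m$-simplices
\[
\De=\{p_1,\dots,p_m,o\},\qquad p_i=(x_i,u_i),\quad o=(0,v),\quad u_1<\dots<u_m<v.
\]
We identify $\De$ with $(p_1,\dots,p_m,v)\in\T^m\times(0,1]$, and $\mathrm d\De$
denotes Lebesgue measure on this space. For fixed $\De\in\cS$, we put
$D(\De):=\deg_{m'}(\De,\PP\cup\De)$.

\begin{proposition}[Centering at the youngest vertex]\label{pr:palm}
It holds that $\lambda_m=|\cS|\in(0,b^m]$ and
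\[
\lambda_m\,d_{m,m'}(k)=\int_{\cS}\P(D(\De)\ge k)\dd\De.
\]
\end{proposition}

\begin{proof}
List the vertices of each simplex in~\eqref{eq:def} by birth time and apply the
Mecke formula. Write the position of the youngest vertex as $y$, and the other
positions as $y+x_1,\dots,y+x_m$. By translation invariance, neither the property
of being a simplex nor the law of the degree depends on $y$. Hence, $y$ enters only
through the factor $\one\{y+c(\De)\in[0,1]\}$ with $\De\in\cS$, which integrates to
$1$. Thus, the expectation in~\eqref{eq:def} equals the asserted integral, and
$k=0$ gives $\lambda_m=|\cS|$. Since every $p_i$ lies in $R(o)$, we have
$|\cS|\le b^m$ by~\eqref{eq:out}. Finally, $|\cS|>0$ by~\eqref{eq:near} with $n=1$.
\end{proof}

\subsection{Proof of lower bound}
\label{ss:low}

For the lower bound, it suffices to consider simplices all of whose vertices are
old.

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
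Let $\rho>0$ be the probability that a Poisson variable with mean $\beta/2$ is at
least $m'-m$, and put $n:=\lceil8/\rho\rceil k$. Let $B$ be the set of all
$(p_1,\dots,p_m,v)$ with $x_1,\dots,x_m\in[0,\beta n/2]$ and
$u_1<\dots<u_m<v\le n^{-1/\g}$. Then, $B\subseteq\cS$ by~\eqref{eq:near}, and
\[
|B|=\Big(\frac{\beta n}2\Big)^m\,\frac{n^{-(m+1)/\g}}{(m+1)!}
=\frac{(\beta/2)^m}{(m+1)!}\,n^{-a}.
\]
Fix $\De\in B$, and cut $[0,\beta n/2)\times(0,1]$ into $n$ boxes of width
$\beta/2$. By~\eqref{eq:near}, the points in any one box are adjacent to each other
and to all vertices of $\De$. Hence, each box with at least $m'-m$ Poisson points
yields an $m'$-simplex containing $\De$, and different boxes yield different
simplices. The number $X$ of such boxes is binomial with mean $n\rho\ge8k$, so that
by Chebyshev's inequality,
\[
\P(D(\De)<k)\le\P(X<n\rho/2)\le4/(n\rho)\le1/2.
\]
Therefore, Proposition~\ref{pr:palm} gives $d_{m,m'}(k)\ge|B|/(2\lambda_m)$, which
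is a positive constant times $k^{-a}$.
\end{proof}

\subsection{Proof of upper bound}
\label{ss:up}

For $\De\in\cS$, consider the common in-region and its area,
\[
M(\De):=\bigcap_{p\in\De}M(p),\qquad\mu(\De):=|M(\De)|.
\]
This area is finite by~\eqref{eq:in}. We first show that $\mu(\De)$ has the desired
tail. The key observation is that a large common in-region must contain a point
that is born late, and any such point forces all vertices of $\De$ to be close to
the origin.

\begin{lemma}[Tail of $\mu(\De)$]\label{lem:vol}
For every $s>0$,
\[
\big|\{\De\in\cS:\mu(\De)>\beta s/\g\}\big|\le(2b)^ms^{-a}.
\]
\end{lemma}

\begin{proof}
Suppose that $\mu(\De)>\beta s/\g$, and put $t:=vs^{1/\g}$. By~\eqref{eq:in}, the
part of $M(o)$ born by time $t$ has area at most $\beta s/\g$. Hence, $M(\De)$
contains a point $(z,w)$ with $t<w\le1$. It follows that $v<s^{-1/\g}$ and that,
for every $i\le m$,
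\[
|x_i|\le|x_i-z|+|z|\le\tfrac\beta2\big(u_i^{-\g}+v^{-\g}\big)w^{\g-1}
\le\beta u_i^{-\g}t^{\g-1}.
\]
Thus, all of $p_1,\dots,p_m$ lie in the region
$\{(x,u)\in\T:u<v,\ |x|\le\beta u^{-\g}t^{\g-1}\}$. This region depends only on $v$
and $s$, and its area is $2b(v/t)^{1-\g}=2bs^{1-1/\g}$. By Fubini's theorem, the
measure in question is at most
\[
s^{-1/\g}\big(2bs^{1-1/\g}\big)^m=(2b)^ms^{-a}.\qedhere
\]
\end{proof}

Second, we show that the degree is of order at most $1+\mu(\De)$, whatever the
value of $m'$.

\begin{lemma}[Moments of $D(\De)$]\label{lem:mom}
For every integer $r\ge1$, there is a constant $C_r\ge1$, depending only on $r$ and
$b$, such that $\E[D(\De)^r]\le C_r(1+\mu(\De)^r)$ for all $\De\in\cS$.
\end{lemma}

\begin{proof}
Write $D:=D(\De)$, $\mu:=\mu(\De)$, $Q:=\{o\}\cup(\PP\cap M(\De))$ and $N:=\#Q$. If
$\sigma\supseteq\De$ is a simplex in $\PP\cup\De$, then its youngest vertex $q$
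belongs to $Q$. Moreover, $\sigma$ is determined by $q$ and the subset
$\sigma\setminus(\De\cup\{q\})$ of $\PP\cap R(q)$. Hence,
\[
D\le\sum_{q\in Q}\xi(q),\qquad\text{where }\xi(q):=2^{\PP(R(q))}.
\]
By Jensen's inequality, $D^{2r}\le N^{2r-1}\sum_{q\in Q}\xi(q)^{2r}$. Taking square
roots and applying the Cauchy--Schwarz inequality gives
\[
\E[D^r]^2\le\E\big[N^{2r-1}\big]\;\E\Big[\sum_{q\in Q}\xi(q)^{2r}\Big].
\]
The variable $N-1$ is Poisson with mean $\mu$, so it is stochastically dominated by
a sum of $\lceil\mu\rceil$ independent Poisson variables with mean $1$. By
Minkowski's inequality, the first factor is therefore at most $(1+\mu)^{2r-1}$
times a constant depending only on $r$. For fixed $q$, the variable $\PP(R(q))$ is
Poisson with mean $b$ by~\eqref{eq:out}, and adding $q$ to $\PP$ does not change
it. By the Mecke formula, the second factor therefore equals
$(1+\mu)\exp(b(4^r-1))$. Thus, $\E[D^r]$ is at most a constant times
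$(1+\mu)^r\le2^r(1+\mu^r)$.
\end{proof}

It remains to combine the two lemmas. This is a standard step, familiar from the
lemma of \citet{breiman} on products with a heavy-tailed factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Fix an integer $r>a$. For every $\De\in\cS$,
\[
\P(D(\De)\ge k)\le C_rk^{-r}\big(1+(\mu(\De)\wedge k)^r\big).
\]
Indeed, for $\mu(\De)\le k$ this follows from Markov's inequality and
Lemma~\ref{lem:mom}, and otherwise the right-hand side exceeds $1$. By
Lemma~\ref{lem:vol}, with $K:=(2b)^m(\beta/\g)^a$,
\[
\int_{\cS}(\mu(\De)\wedge k)^r\dd\De
=\int_0^krs^{r-1}\big|\{\De\in\cS:\mu(\De)>s\}\big|\dd s
\le\frac{Kr}{r-a}\,k^{r-a}.
\]
Hence, Proposition~\ref{pr:palm} yields
\[
d_{m,m'}(k)\le C_r\Big(k^{-r}+\frac{Kr}{\lambda_m(r-a)}\,k^{-a}\Big).
\]
Since $k^{-r}\le k^{-a}$, this concludes the proof.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conc}

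Seen from the youngest vertex, the power law is the product
\[
k^{-a}=k^{-1/\g}\cdot\big(k^{1-1/\g}\big)^m.
\]
The first factor is the cost of that vertex being old enough to collect $k$
neighbors. Each of the other $m$ factors is the cost of one older vertex being
close enough to share them. Because Theorem~\ref{thm:main} is sharp up to
constants, it also shows that the typical degree has a finite moment of order $p>0$
exactly when $p<a$. The logarithmic limit alone leaves the case $p=a$ undecided.

We leave two questions for future work. The first is whether $k^ad_{m,m'}(k)$
converges. The second concerns the versions of the ADRCM with profile functions of
unbounded support \citep{gglm}. There, a late common neighbor no longer imposes a
deterministic bound on the positions, so Lemma~\ref{lem:vol} would need a
substitute.

\end{document}
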